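\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\Ga{\Gamma}
\def\ga{\gamma}
\def\ep{\epsilon}
\def\Pol{\mathcal{P}}
\def\I{\mathbf{i}}
\def\Id{\mathrm{Id}}
\newcommand{\brunit}[2]{\langle #1, #2\rangle^{\mathrm{U}}}

\title[On the face equations for polyhedra]{On the face equations in the volume conjecture for polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Costantino, Gu\'eritaud and van der Veen: if the Kauffman brackets of the one-skeleton of a hyperideal polyhedron have a sufficiently regular growth rate, then this rate solves the same $\mathrm{SL}_2(\mathbb{R})$-valued face equations as the hyperbolic volume. We observe that it is enough to check the diagonal entries of these equations. These are obtained by drawing an unknot in the face: they correspond to the two terms of Wenzl's recursion. The argument needs no $6j$-symbols and no state sums.
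\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main definitions}

\subsection{The Volume Conjecture for polyhedra}
According to the Volume Conjecture of Kashaev \cite{K} and Murakami--Murakami \cite{MM}, the volume of a hyperbolic knot complement can be read off the growth of the colored Jones polynomials at roots of unity. Costantino, Gu\'eritaud and van der Veen \cite{CGV} proposed an analogue in which the knot is replaced by the one-skeleton of a hyperideal polyhedron, and the colors encode the dihedral angles. They proved it for the graphs obtained from the tetrahedron by repeatedly turning a vertex into a triangle. Related conjectures were later studied in \cite{KM,Be,BY}.

For general trivalent polyhedra, the main theorem of \cite{CGV} says that the growth rate, when it exists in a strong enough sense, satisfies a system of differential equations which the volume also satisfies. The purpose of this note is to prove that theorem in a simpler way.

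\subsection{Setting, notation, and the result}

\subsubsection{On hyperideal polyhedra and their face equations}
Let $\Pol$ be a hyperideal hyperbolic polyhedron whose one-skeleton $\Ga\subset S^2$ is trivalent, and let $E$ be its set of edges. Write $A(\Pol)\subset(0,\pi]^E$ for the set of possible exterior dihedral angles, which was determined by Bao and Bonahon \cite{BaBo}. All we need to know about $\ga\in A(\Pol)$ is that the three angles at each vertex add up to more than $2\pi$, because they are the exterior angles of the hyperbolic triangle truncating that vertex.

Fix a face $D$, with edges $e_0,\dots,e_{p-1}$ in cyclic order; indices are read modulo $p$. Let $v_i$ be the vertex shared by $e_i$ and $e_{i+1}$, and call the third edge at $v_i$ its \emph{leg}. Let $\ga_i$ be the angle at $e_i$ and $\beta_i$ the angle at the leg of $v_i$. The truncation at $v_i$ meets $D$ in a segment whose length $t_i>0$ is given by
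\begin{equation}\label{eq:cosine}
\cosh t_i=\frac{\cos\ga_i\cos\ga_{i+1}-\cos\beta_i}{\sin\ga_i\sin\ga_{i+1}}.
\end{equation}
Put
$$
C(\ell):=\begin{pmatrix}\cosh\frac{\ell}{2}&\sinh\frac{\ell}{2}\\[2pt] \sinh\frac{\ell}{2}&\cosh\frac{\ell}{2}\end{pmatrix},
\qquad
M:=\frac{1}{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.
$$
The \emph{face equation} of $D$ \cite[Section 2.1]{CGV}, in the unknowns $\ell_0,\dots,\ell_{p-1}$, is
\begin{equation}\label{eq:face}
MC(t_{p-1})\,MC(\ell_{p-1})\cdots MC(t_0)\,MC(\ell_0)=-\Id.
\end{equation}
It expresses that a right-angled polygon with sides $\ell_0,t_0,\dots,\ell_{p-1},t_{p-1}$ closes up. It therefore holds for the edge lengths of the truncated polyhedron, which equal $2\,\partial\mathrm{Vol}/\partial\ga_i$ by Schl\"afli's formula. If some $\ga_i$ equals $\pi$, then $t_{i-1}$ and $t_i$ are infinite, and we understand \eqref{eq:face} with its denominators cleared, as in \eqref{eq:cleared} below.

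\subsubsection{Invariants of planar graphs and the main result}
A coloring $c:E\to\frac12\mathbb{N}$ is \emph{admissible} if the three colors at each vertex have an integer sum and satisfy the triangle inequalities. It then has a \emph{unitary Kauffman bracket} $\brunit{\Ga}{c}$, which is a holomorphic function of a variable $A$ in the punctured unit disc (Definition \ref{def:bracket}). Set $A_n:=\exp(\frac{\I\pi}{2n})$, where $\I^2=-1$.

Fix $\ga\in A(\Pol)$ and admissible colorings $c_n$ with $c_n/n\to 1-\frac{\ga}{2\pi}$. The regularity hypothesis of \cite{CGV} is the following.

\begin{assum}\label{assum}
For some $C^1$ function $f:A(\Pol)\to\mathbb{R}$, one has
$$
\lim_{n\to\infty}\ \lim_{A\to A_n}\frac{\brunit{\Ga}{c_n+\delta}}{\brunit{\Ga}{c_n}}
=\exp\Big(\sum_{e\in E}2\delta(e)\frac{\partial f}{\partial\ga_e}(\ga)\Big)
$$
whenever $\delta:E\to\{-\frac12,0,\frac12\}$ has an integer sum at every vertex.
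\end{assum}

\begin{theorem}[{\cite[Theorem 1.6]{CGV}}]\label{teo:main}
Under Assumption \ref{assum}, the numbers $\ell_i=2\frac{\partial f}{\partial\ga_i}(\ga)$ satisfy the face equation, for every face $D$ of $\Pol$.
\end{theorem}

As in \cite{CGV}, Assumption \ref{assum} remains a hypothesis, and we make no claim about its validity.

The original proof attaches a small triangle to a corner of $D$. It evaluates the new graph once by the triangle formula and once by a shadow state sum, which is compared term by term with the state sums of $\Ga$. The coefficients of the resulting ``circle recursions'' are quotients of $6j$-symbols; they are computed from Racah's formula, and their limits are conjugated into the factors of \eqref{eq:face}. Recursions of the same kind were derived by spinor methods in \cite{BL} for classical spin networks and in \cite{BDP} for quantum ones.

We keep from \cite{CGV} the plan of passing to the limit in a recursion attached to $D$, and the half-angle formulas of Section \ref{sub:clear}. But we use only the most basic relation available: an unknot drawn in $D$ is worth $-A^2-A^{-2}$. Inserting a loop is a known source of recursions \cite{BLS}, and the limit of this operation is known to be the \emph{trace} of a holonomy \cite{MP,De}. A trace equal to $-2$ does not give \eqref{eq:face}, since the holonomy could be parabolic. What we add is that Wenzl's recursion, applied on one edge, splits this $-2$ as $-1-1$, that the two summands are the diagonal entries of the holonomy, and that diagonal entries suffice (Lemma \ref{lem:diagonal}). The remaining computation is an elementary count of arcs at one vertex. The local skein identities involved are known \cite{FK,MV}, and we derive them from Wenzl's recursion.

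\subsubsection{Plan of the paper}
Section \ref{sec:geometry} reduces the face equation to its diagonal entries. Section \ref{sec:skein} defines the bracket and treats a strand running along an edge. Section \ref{sec:recursion} derives the recursion, whose limit is taken in Section \ref{sec:proof}.

\section{Geometry of the face equations}\label{sec:geometry}

\subsection{Clearing denominators}\label{sub:clear}
Let $\sigma_i:=\frac12(\ga_i+\ga_{i+1}+\beta_i)\in(\pi,\frac{3\pi}{2}]$. The numbers $\sigma_i-\ga_i$, $\sigma_i-\ga_{i+1}$ and $\sigma_i-\beta_i$ lie in $(0,\pi)$, so
$$
u_i:=\sqrt{\sin(\sigma_i-\ga_i)\sin(\sigma_i-\ga_{i+1})},\qquad
w_i:=\sqrt{-\sin\sigma_i\,\sin(\sigma_i-\beta_i)}
$$
are strictly positive. From $2u_i^2=\cos(\ga_i-\ga_{i+1})-\cos\beta_i$ and $2w_i^2=\cos(\ga_i+\ga_{i+1})-\cos\beta_i$ we get
$$
u_i^2-w_i^2=\sin\ga_i\sin\ga_{i+1},\qquad u_i^2+w_i^2=\cos\ga_i\cos\ga_{i+1}-\cos\beta_i.
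$$
When $\ga_i,\ga_{i+1}<\pi$, comparison with \eqref{eq:cosine} gives
$$(u_i,w_i)=\sqrt{\sin\ga_i\sin\ga_{i+1}}\,\big(\cosh\tfrac{t_i}{2},\sinh\tfrac{t_i}{2}\big).$$
Since $MC(\ell)M=\left(\begin{smallmatrix}0&-e^{-\ell/2}\\ e^{\ell/2}&0\end{smallmatrix}\right)$, the matrix $\sqrt{\sin\ga_i\sin\ga_{i+1}}\;C(t_i)MC(\ell_i)M$ is then equal to
\begin{equation}\label{eq:X}
X_i:=\begin{pmatrix}w_i&-u_i\\ u_i&-w_i\end{pmatrix}\begin{pmatrix}e^{\ell_i/2}&0\\0&e^{-\ell_i/2}\end{pmatrix}.
\end{equation}
After conjugation by $M$, equation \eqref{eq:face} thus becomes
\begin{equation}\label{eq:cleared}
X_{p-1}\cdots X_1X_0=-d\cdot\Id,\qquad\text{where } d:=\prod_{i=0}^{p-1}\sin\ga_i .
\end{equation}
This form makes sense for every $\ga\in A(\Pol)$, and it is the one we prove.

\subsection{The diagonal entries suffice}
Let $H_j:=X_{j+p-1}\cdots X_{j+1}X_j$ be the product around $D$ starting from the edge $e_j$.

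\begin{lemma}\label{lem:diagonal}
If all diagonal entries of $H_0$ and $H_1$ equal $-d$, then \eqref{eq:cleared} holds.
\end{lemma}
\begin{proof}
We have $\det H_j=\prod_i(u_i^2-w_i^2)=d^2$. So for $j=0,1$ the off-diagonal entries of $H_j$ have product zero, and $R_j:=H_j+d\cdot\Id$ has at most one nonzero entry. Now $X_0R_0=R_1X_0$, and the right-hand side has a zero row. No entry of $X_0$ vanishes, so if $R_0$ were nonzero then both rows of the left-hand side would be nonzero. Hence $R_0=0$.
\end{proof}

\section{Skein formulation of $\brunit{\Ga}{c}$}\label{sec:skein}
Let $[k]:=\frac{A^{2k}-A^{-2k}}{A^2-A^{-2}}$ and $[k]!:=[1][2]\cdots[k]$. We work with linear combinations of crossingless diagrams up to isotopy, a closed loop being worth $-[2]$. Diagrams in a rectangle are composed like maps. We write $g^*$ for the mirror image of $g$ which exchanges inputs and outputs, and $g\otimes1$ for $g$ with a last strand added. The \emph{cap} $\cap_k$ joins the inputs $k$ and $k+1$ and lets the other strands through.

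We use the following standard properties of the Jones--Wenzl idempotents $\phi_m$ on $m$ strands \cite{We,KL}. They are invariant under both reflections of the rectangle, and $\phi_m(\phi_{m-1}\otimes1)=\phi_m$. They are killed by any \emph{turnback}, that is, by an arc joining two adjacent ends on the same side. Finally, $\phi_0$ is empty, $\phi_1$ is one strand, and \emph{Wenzl's recursion} reads
\begin{equation}\label{eq:wenzl}
\phi_{m+1}=\phi_m\otimes1+\frac{[m]}{[m+1]}\,g_m^*g_m,\qquad\text{where } g_m:=\cap_m(\phi_m\otimes1).
\end{equation}
We call $\Phi_m:=[m]!\,\phi_m$ a \emph{box}.

For $0<|A|<1$ and $k\geq1$, set
\begin{equation}\label{eq:root}
\sqrt{[k]}:=A^{1-k}\sqrt{1-A^{4k}}\big/\sqrt{1-A^4},
\end{equation}
with principal roots on the right. This is the branch chosen in \cite{CGV}, which tends to $\sqrt k$ at $A=1$. Roots of products of quantum integers are taken factor by factor.

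\begin{definition}[The bracket]\label{def:bracket}
Let $c$ be admissible. Replace each edge $e$ of $\Ga$ by $2c(e)$ parallel strands passing through a box. At each vertex $v$, connect the three boxes without crossings or turnbacks. If the three connecting bundles have $x$, $y$ and $z$ strands, put
$$
T:=x+y+z,\qquad N_v:=\I^{-T}\sqrt{[T+1]!\,[x]!\,[y]!\,[z]!}\,.
$$
Then $\brunit{\Ga}{c}$ is the value of this diagram divided by $\prod_vN_v$.
\end{definition}

\begin{remark}
The theta graph with colors $a,a',b$, evaluated with idempotents, equals $N_v^2/([2a]!\,[2a']!\,[2b]!)$ \cite{KL,MV}. So Definition \ref{def:bracket} is the usual Kauffman bracket divided by a square root of the theta graph at each vertex. In \cite[Section 3]{CGV} the same invariant is presented through its shadow formula \cite{KR,Co}, with the same roots and the same phase $\prod_v\I^{T}=\I^{2\sum_ec(e)}$. That presentation plays no role below.
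\end{remark}

The next lemma merges a box with a strand running beside it. It is a form of the linear recursion of Frenkel and Khovanov \cite{FK}; see also \cite{Mo}. Throughout, signs $\pm$ are identified with $\pm1$.

\begin{lemma}\label{lem:edge}
For $m\geq1$ let
$$
\partial_m:=\sum_{k=1}^m[k]\cap_k,\qquad L_m^+:=\Phi_{m+1},\qquad L_m^-:=-\partial_m^*\,\Phi_{m-1}\,\partial_m .
$$
\begin{enumerate}
\item[a.] $L_m^++L_m^-=[m+1]\,\Phi_m\otimes1$.
\item[b.] For $\eta=\pm$, joining the last input of $L_m^\eta$ to its last output gives $-[m+1+\eta]\,\Phi_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $[m]g_m=\phi_{m-1}\partial_m$. This is clear for $m=1$. Straightening a zigzag gives $\cap_{m+1}(g_m^*\otimes1)=\phi_m$, so by \eqref{eq:wenzl} and induction
$$
[m+1]\,g_{m+1}=[m+1]\,\phi_m\cap_{m+1}+\,\phi_m\big([m]g_m\otimes1\big)=\phi_m\partial_{m+1}.
$$
It follows that $L_m^-=-[m]\,[m]!\,g_m^*g_m$, and (a) is \eqref{eq:wenzl} multiplied by $[m+1]!$. Closing the last strand of $g_m^*g_m$ gives $\phi_m$, which proves (b) for $\eta=-$. By (a), the factor for $\eta=+$ is then $-[2][m+1]+[m]=-[m+2]$.
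\end{proof}

\section{Recursion relations associated to a loop in a face}\label{sec:recursion}
Let $c$ be an admissible coloring, with colors $a_i$ on $e_i$ and $b_i$ on the leg of $v_i$. The bundles at $v_i$ have
$$
x_i=a_i+a_{i+1}-b_i,\qquad y_i=a_i+b_i-a_{i+1},\qquad z_i=a_{i+1}+b_i-a_i
$$
strands, and $T_i=a_i+a_{i+1}+b_i$. In this section we suppose that $x_i,y_i,z_i\geq1$ for all $i$. For $\ep\in\{\pm\}^p$, adding $\ep_i/2$ to the color of each $e_i$ then gives an admissible coloring $c+\frac{\ep}{2}$.

Draw a loop $\lambda$ in $D$, parallel to its boundary. Along each $e_i$, number the strands towards $D$, so that $\lambda$ comes last and we see $\Phi_{2a_i}\otimes1$. We are going to replace this piece by $L^{\ep_i}_{2a_i}$. Each edge then still carries exactly one box. If $\ep_i=-$, there is also a minus sign, which we set aside for now, and a sum of caps on either side of the box.

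Consider one vertex $v_i$ and drop the index from $x,y,z,T$. Let $Y(x,y,z)$ denote the three boxes around it, connected as in Definition \ref{def:bracket}. Let $Y^{\ep_i\ep_{i+1}}$ denote the three boxes after the replacement, together with the strands and caps between them (Figure \ref{fig:corner}).

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw (-3.6,-0.9) rectangle (-2,0.7);
\node at (-2.8,-0.1) {$L^{\ep_i}_{x+y}$};
\draw (2,-0.9) rectangle (3.6,0.7);
\node at (2.8,-0.1) {$L^{\ep_{i+1}}_{x+z}$};
\draw (-0.9,1.6) rectangle (0.9,2.3);
\node at (0,1.95) {$\Phi_{y+z}$};
\draw[ultra thick] (-2,0.4) to[out=0,in=-90] (-0.4,1.6);
\draw[ultra thick] (2,0.4) to[out=180,in=-90] (0.4,1.6);
\draw[ultra thick] (-2,-0.15) -- (2,-0.15);
\draw (-2,-0.65) -- (2,-0.65);
\node at (-1.2,1) {$y$};
\node at (1.2,1) {$z$};
\node at (0,0.15) {$x$};
\node at (1.2,-0.95) {$\lambda$};
\node at (0,-1.4) {$D$};
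\end{tikzpicture}
\caption{The diagram near $v_i$, with $e_i$ on the left, $e_{i+1}$ on the right and the leg on top. Thick lines are bundles of strands.}\label{fig:corner}
\end{figure}

The following identities are equivalent to the standard rules for removing a triangle with a side of color $\frac12$ \cite{MV}.

\begin{lemma}\label{lem:corner}
We have
\begin{align*}
Y^{++}&=Y(x+1,y,z), & Y^{-+}&=[y]\,Y(x,y-1,z+1),\\
Y^{+-}&=[z]\,Y(x,y+1,z-1), & Y^{--}&=-[x][T+1]\,Y(x-1,y,z).
\end{align*}
\end{lemma}
\begin{proof}
There are no caps in $Y^{++}$, so the first identity is immediate. Let $s_1,\dots,s_{x+1}$ be the strands running from left to right, with $s_{x+1}\subset\lambda$. Write the caps on the left as $\cap_{y+k}$, where $k\leq x$; such a cap has weight $[y+k]$. If $k<0$ it makes a turnback on the leg and contributes nothing. If $k=0$ it joins a strand of the leg to $s_1$, and if $k\geq1$ it joins $s_k$ to $s_{k+1}$. The same holds for the caps $\cap_{z+k'}$ on the right, of weight $[z+k']$.

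In $Y^{-+}$ the caps with $k\geq1$ make turnbacks on the right box. Only $k=0$ survives, and it gives $[y]\,Y(x,y-1,z+1)$. The case of $Y^{+-}$ is symmetric.

In $Y^{--}$ we sum over $0\leq k,k'\leq x$. If $k=k'=0$ there is a turnback on the leg. If $|k-k'|\geq2$, the cap with the larger of the two numbers makes a turnback on the opposite box. If $|k-k'|=1$ the two caps form a zigzag and we get $Y(x-1,y,z)$. If $k=k'\geq1$ they form a loop and we get $-[2]\,Y(x-1,y,z)$. For fixed $k$, the sum over $k'$ therefore multiplies $Y(x-1,y,z)$ by
$$
\begin{cases}
[z+1] & \text{if } k=0,\\
[z+k-1]-[2][z+k]+[z+k+1]=0 & \text{if } 0<k<x,\\
[z+x-1]-[2][z+x]=-[z+x+1] & \text{if } k=x.
\end{cases}
$$
The total is $[y][z+1]-[y+x][z+x+1]=-[x][x+y+z+1]$.
\end{proof}

Define a matrix, with rows and columns indexed by $+,-$ in this order, by
$$
K_i:=\begin{pmatrix}
-\I\sqrt{[x_i+1][T_i+2]} & \sqrt{[y_i][z_i+1]}\\[4pt]
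-\sqrt{[y_i+1][z_i]} & \I\sqrt{[x_i][T_i+1]}
\end{pmatrix}.
$$

\begin{proposition}[Loop recursion]\label{prop:recursion}
For every index $j$ and every sign $\eta$,
\begin{equation}\label{eq:recursion}
\sum_{\ep\,:\,\ep_j=\eta}\ \Big(\prod_{i=0}^{p-1}(K_i)_{\ep_{i+1},\ep_i}\Big)\brunit{\Ga}{c+\tfrac{\ep}{2}}
=-[2a_j+1+\eta]\Big(\prod_{i\neq j}[2a_i+1]\Big)\brunit{\Ga}{c}.
\end{equation}
\end{proposition}
\begin{proof}
Take the diagram of $(\Ga,c)$ together with $\lambda$, replace $\Phi_{2a_j}\otimes1$ by $L^\eta_{2a_j}$ along $e_j$ only, and multiply by $\prod_{i\neq j}[2a_i+1]\big/\prod_vN_v(c)$. We evaluate the result in two ways.

What is left of $\lambda$ is an arc joining the last input of $L^\eta_{2a_j}$ to its last output. Shrinking this arc across $D$ and applying Lemma \ref{lem:edge}--b gives the right-hand side of \eqref{eq:recursion}.

Alternatively, apply Lemma \ref{lem:edge}--a along all the $e_i$ with $i\neq j$, and then Lemma \ref{lem:corner} at every $v_i$. This gives a combination of the diagrams of the colorings $c+\frac{\ep}{2}$ with $\ep_j=\eta$. The coefficient of $\brunit{\Ga}{c+\frac{\ep}{2}}$ is a product over $i$ of three factors: the sign $\ep_{i+1}$ that we set aside, the coefficient in Lemma \ref{lem:corner}, and the change in $N_{v_i}$. They are
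$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
(\ep_i,\ep_{i+1}) & \text{sign} & \text{Lemma \ref{lem:corner}} & N_{v_i}(c+\frac{\ep}{2})/N_{v_i}(c)\\ \hline
(+,+) & + & 1 & -\I\sqrt{[x+1][T+2]}\\
(-,+) & + & [y] & \sqrt{[z+1]}\big/\sqrt{[y]}\\
(+,-) & - & [z] & \sqrt{[y+1]}\big/\sqrt{[z]}\\
(-,-) & - & -[x][T+1] & \I\big/\sqrt{[x][T+1]}
\end{array}
$$
and in each row their product is $(K_i)_{\ep_{i+1},\ep_i}$.
\end{proof}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

\subsection{Limits of the recursion coefficients}
Take $c=c_n$. Then $\frac{2\pi}{n}a_i\to2\pi-\ga_i$, and
$$
\frac{\pi}{n}\,(x_i,\,y_i,\,z_i,\,T_i)\longrightarrow
\big(\pi-(\sigma_i-\beta_i),\ \pi-(\sigma_i-\ga_{i+1}),\ \pi-(\sigma_i-\ga_i),\ 3\pi-\sigma_i\big).
$$
The first three limits lie in $(0,\pi)$ and the last lies in $(\pi,2\pi)$. In particular, Proposition \ref{prop:recursion} applies for large $n$.

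At $A=A_n$ we have $[k]=\sin\frac{k\pi}{n}\big/\sin\frac{\pi}{n}$. The root \eqref{eq:root} extends continuously to $A_n$. As $1-e^{\I\psi}$ has argument $\frac{\psi-\pi}{2}$ for $0<\psi<2\pi$, its value there is positive if $0<k<n$, and is a positive multiple of $-\I$ if $n<k<2n$. Consequently
\begin{equation}\label{eq:limits}
\sin\tfrac{\pi}{n}\cdot K_i(A_n)\longrightarrow-\begin{pmatrix}w_i&-u_i\\ u_i&-w_i\end{pmatrix},
\qquad
\sin\tfrac{\pi}{n}\cdot[2a_i+r](A_n)\longrightarrow-\sin\ga_i
\end{equation}
for $r=0,1,2$.

\subsection{End of the proof}
Divide \eqref{eq:recursion} by $\brunit{\Ga}{c_n}$ and multiply it by $(-\sin\frac{\pi}{n})^p$. Let $A\to A_n$, and then $n\to\infty$. By Assumption \ref{assum}, the ratio $\brunit{\Ga}{c_n+\frac{\ep}{2}}/\brunit{\Ga}{c_n}$ tends to $\prod_ie^{\ep_i\ell_i/2}$. By \eqref{eq:limits} and \eqref{eq:X}, we obtain
$$
\sum_{\ep\,:\,\ep_j=\eta}\ \prod_{i=0}^{p-1}(X_i)_{\ep_{i+1},\ep_i}=-d .
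$$
The left-hand side is the diagonal entry $(H_j)_{\eta,\eta}$. Since $j$ and $\eta$ are arbitrary, Lemma \ref{lem:diagonal} gives \eqref{eq:cleared}, which is the face equation of $D$. \qed

\end{document}
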